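\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Prob}{\textnormal{Prob}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title{Asymptotics in the Square Discriminant Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a monic polynomial of degree $n$ whose other coefficients are independent and uniform in $\{-L,\ldots,L\}$. For $n\geq 26$ we prove an asymptotic formula, with a power saving, for the probability that the discriminant of $f$ is a nonzero square. Its order is $L^{-(n+1)/2}$ for even $n$ and $L^{-(n+2)/2}$ for odd $n$. For every even $n\geq 6$, the same formula gives the probability that the Galois group is the Coxeter group of type $D_{n/2}$. We also raise the lower bound of Bary-Soroker, Ben-Porath and Matei for the group $A_n$ by a factor $L^{1/2}$ in infinitely many degrees. The upper bounds use the uniform Bombieri--Lang theorem.
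\end{abstract}

\maketitle

\section{Introduction}
Probabilistic Galois theory asks how the Galois group $G_f$ of a random integer polynomial $f$ is distributed. We work in the \emph{large box model}: $f$ is monic of a fixed degree $n$, its other coefficients are independent and uniform in $[-L,L]\cap\ZZ$, and $L\to\infty$. Implied constants may depend on $n$ and $\epsilon$.

Van der Waerden showed that $G_f=S_n$ with probability tending to $1$, and Bhargava \cite{Bh} proved that $\Prob(G_f\neq S_n)\ll L^{-1}$ for $n\geq 3$. The hardest event to control is $G_f\leq A_n$, that is, $\disc f=\square\neq0$. Put
\[
    m=\Big\lfloor\frac n2\Big\rfloor,\qquad k=\frac12\Big\lfloor\frac{n+1}{2}\Big\rfloor,\qquad D_m=(C_2\wr S_m)\cap A_{2m}.
\]
Bary-Soroker, Ben-Porath and Matei \cite[Theorems 1.2 and 1.3]{BBM} proved
\begin{align}
    L^{k-n}&\ll \Prob(G_f=A_n), && n\geq4, \label{eq:oldA}\\
    L^{-\frac{n+1}{2}}&\ll \Prob(G_f=D_m)\ll L^{-\frac n2+1-\frac2n+\epsilon}, && n\geq 6\text{ even}. \label{eq:oldD}
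\end{align}
They asked whether almost all polynomials with square discriminant have group $A_n$, and they conjectured that $\Prob(G_f=A_n)$ is roughly $L^{-n/2}$.

The upper bounds have since been improved. Power savings over Bhargava's bound for irreducible $f$ were found by Anderson et al.\ and by Entin; see \cite[\S1.1]{BP}. Using the uniform Bombieri--Lang theorem of Alp\"oge et al., Ben-Porath \cite{BP} showed for $n\geq6$ that $f$ is irreducible with $G_f\neq S_n$ with probability $\ll L^{-m+1}$, and he reports a formal proof of the bound $L^{-m+\epsilon}$ for $n\geq8$. He also announces an estimate for imprimitive groups \cite[Theorem 1.4]{BP} that replaces the upper bound in \eqref{eq:oldD} by $L^{-n/2}$. These results leave a gap of $L^{1/2}$ in \eqref{eq:oldD}, and they do not tell which group is typical when the discriminant is a square.

We settle both points by asymptotic formulas. To write down the constant, let $H(g)$ be the largest absolute value of a coefficient of $g$. Let $\mathcal E=\{1\}$ if $n$ is even and $\mathcal E=\{X-a:a\in\ZZ\}$ if $n$ is odd. For $e\in\mathcal E$ and $b\in\ZZ$ put
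\[
    \Omega_{e,b}=\{g\in\RR[X]:\deg g<m,\ H(e\cdot g(X^2+bX))\leq1\}\subset\RR^m .
\]
With $\gamma_b=1$ for even $b$ and $\gamma_b=2^{1-m}$ for odd $b$, set
\begin{equation}\label{eq:cn}
    c_n=2^{-n-2}\sum_{e\in\mathcal E}\sum_{b\in\ZZ}\gamma_b\int_{\Omega_{e,b}}\frac{dg}{|g(-b^2/4)|^{1/2}}.
\end{equation}
We shall see that $0<c_n<\infty$ for $n\geq6$.

\begin{theorem}\label{thm:square}
    Let $n\geq20$ be even or $n\geq27$ be odd. There exists $\delta=\delta(n)>0$ such that
    \[
        \Prob(\disc f=\square\neq0)=c_nL^{m-n-\frac12}\big(1+O(L^{-\delta})\big).
    \]
\end{theorem}

For the Coxeter group we cover the whole range of \eqref{eq:oldD}.

\begin{theorem}\label{thm:D}
    Let $n\geq6$ be even. There exists $\delta=\delta(n)>0$ such that
    \[
        \Prob(G_f=D_m)=c_nL^{-\frac{n+1}{2}}\big(1+O(L^{-\delta})\big).
    \]
\end{theorem}

So for even $n\geq20$, a polynomial conditioned to have a nonzero square discriminant has group $D_m$ with probability tending to $1$. This answers \cite[Problem 1.4]{BBM} in the negative. Since $D_m\leq A_n$, it does the same for \cite[Problem 1.5]{BBM}, which asks whether a subgroup is always at most as likely, up to a constant, as a group containing it.

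For the alternating group itself we prove the following.

\begin{theorem}\label{thm:A}
    Let $n\geq4$. If $n$ or $n-1$ is an odd square, then
    \[
        \Prob(G_f=A_n)\gg L^{k+\frac12-n}.
    \]
    In every degree $n\geq4$ we have $\Prob(G_f=A_n)\ll L^{\frac{4n+5}{9}-n+\epsilon}$.
\end{theorem}

The first part shows that \eqref{eq:oldA} is not sharp for $n=9,10,25,26,\ldots$. The second is a by-product of the proof of Theorem~\ref{thm:square}, and it rules out the lower bound of \cite[Conjecture 1.1]{BBM} for $n\geq11$. We have not determined the exponent for $A_n$, which Ben-Porath \cite[Conjecture 1.5]{BP} expects to be $n/4-n+O(1)$. We leave open the following sharper question, as well as the degrees missing from Theorem~\ref{thm:square}.

\begin{problem}
    Let $n$ be large. Is $\Prob(G_f=A_n)=L^{k+\frac12-n+o(1)}$ when $n$ or $n-1$ is an odd square, and $\Prob(G_f=A_n)=L^{k-n+o(1)}$ otherwise?
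\end{problem}

Finally, we compare the method with that of \cite{BP}. From there we take the reduction of the count to Fujita invariants of subvarieties of $\Aff^n/G$, the use of auxiliary variables, and the contraction of the invariant volume form (Lemmas~\ref{lem:count} and~\ref{lem:form}). These give the exponent $\min\{r,n-r+1\}$ on a subvariety of dimension $r$, which is too large when $r$ is near $n/2$. To pass this barrier we show that a subvariety with many integral points carries a large family of lines. By Castelnuovo's bound, such a family exists only when a M\"obius involution pairs up most of the roots, and these polynomials can be counted directly.

Our upper bounds depend on the uniform Bombieri--Lang theorem, which we quote through \cite[Proposition 3.6]{BP}. According to \cite[Remark 2.17]{BP}, its proof is at present available only in Lean. The lower bounds in all three theorems do not depend on it.

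\subsection*{Outline of the paper}
Section~\ref{sec:lower} contains the lower bound in Theorem~\ref{thm:A}. In Section~\ref{sec:main} we count the polynomials responsible for the main term. In Section~\ref{sec:upper} we bound all the others and finish the proofs.

\section{The lower bound in Theorem~\ref{thm:A}}\label{sec:lower}
We use Hilbert's irreducibility theorem in the form given by the large sieve \cite{Cohen}. For a fixed separable polynomial with parameters, and a box all of whose sides are at least $T\geq2$, the proportion of integer points of the box at which the Galois group differs from the generic one is $O(T^{-1/2}\log T)$. (Cover the box by cubes of side $T$; the sieve does not depend on their position.)

The construction goes back to Hilbert \cite{Hilbert}; cf.\ \cite{Mestre,LLT}. The families in \cite{BBM} have a simple critical point, which forces one parameter to be a square. In our degrees this point can be dropped.

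If $n$ is an odd square, let $h$ be the general monic polynomial of degree $\frac{n-1}{2}$ and define $f$ by
\[
    f'=nh^2,\qquad f(0)=t.
\]
If $n-1$ is an odd square, let $h$ be the general monic polynomial of degree $\frac n2$ with $h'(0)=0$ and define $f$ by
\[
    Xf'-f=(n-1)h^2,\qquad f'(0)=t.
\]
This is possible because $h^2$ has no linear term. In both cases $f$ is monic of degree $n$, and $h$ has $2k-1$ free coefficients.

Let $\alpha_i$ be the roots of $f$, so that $\disc f=(-1)^{n(n-1)/2}\prod f'(\alpha_i)$. In the first case $n\equiv1\pmod 8$, and $\disc f=n^n\Res(f,h)^2$. In the second case $n\equiv2\pmod8$ and $\prod\alpha_i=f(0)=-(n-1)h(0)^2$, so
\[
    \disc f=-\frac{\prod\alpha_if'(\alpha_i)}{\prod\alpha_i}=(n-1)^{n-1}\frac{\Res(f,h)^2}{h(0)^2}.
\]
Both are squares, so the generic Galois group lies in $A_n$.

To prove equality, it suffices to find one real $h$ for which the group over $\CC(t)$ contains $A_n$. Write $f=\phi+t$ in the first case and $f=X(\phi+t)$ in the second. The group in question is the monodromy group of $\phi$, which is transitive.

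In the first case take $h$ with distinct real roots. Then $\phi$ increases on $\RR$, so its finite critical values are distinct. The group is therefore generated by $3$-cycles, and a transitive group of this kind is $A_n$.

In the second case take $\frac n2-1\geq2$ distinct positive roots $z_i$ and the negative root $-(\sum z_i^{-1})^{-1}$, so that $h'(0)=0$. Now $\phi$ has poles of orders $1$ and $n-1$, so the group contains an $(n-1)$-cycle and is $2$-transitive. As $\phi'=(n-1)h^2/X^2$, the values $\phi(z_i)$ are distinct, and one of them differs from the value at the negative root. Hence the group contains a $3$-cycle, and so it contains $A_n$.

Now let the free coefficients of $h$ run over the multiples of $n!$ of size at most $cL^{1/2}$, with $c>0$ small, and let $t\in[-L,L]\cap\ZZ$. This gives $\gg L^{(2k-1)/2+1}$ distinct integer polynomials of height at most $L$. Almost all of them have group $A_n$. \qed

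\section{The main term}\label{sec:main}
We often use that $H(g_1g_2)\asymp H(g_1)H(g_2)$ for complex polynomials of bounded degree.

Let $j\geq3$. We call a separable $f\in\ZZ[X]$ of degree $2j$ \emph{symmetric} if $f=q_1\cdots q_j$, where the $q_i$ are monic quadratics spanning a two-dimensional space defined over $\QQ$. Let $\Lambda$ be the lattice of integer polynomials in this space. We say that $f$ is of \emph{type I} if the factorization can be chosen with $1\in\Lambda$, and of \emph{type II} otherwise.

\begin{lemma}\label{lem:sym}
    Let $j\geq3$ and $T\geq1$.
    \begin{enumerate}
        \item[(a)] There are $O(T^j)$ symmetric polynomials of degree $2j$ and height at most $T$.
        \item[(b)] Of these, $O(T^{j-2/3+\epsilon})$ are of type II and have square discriminant.
        \item[(c)] Those of type I have the form $g(X^2+bX)$, with $b\in\ZZ$ and $g\in\ZZ[X]$ monic. The discriminant is then a square if and only if $(-4)^jg(-b^2/4)$ is. For given $b$, there are $O(T^{j-1/2}(1+|b|)^{-3})$ monic $g$ of degree $j$ for which this number is a square and $H(g(X^2+bX))\leq T$.
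    \end{enumerate}
\end{lemma}

\begin{proof}
    Let $U_1,U_2$ be a reduced basis of $\Lambda$, with Euclidean lengths $1\leq\lambda_1\leq\lambda_2$. The number of lattices with $\lambda_1,\lambda_2$ in given dyadic ranges is
    \begin{equation}\label{eq:lattices}
        O(\lambda_1^4\lambda_2^2).
    \end{equation}
    Indeed, there are $O(\lambda_1^3)$ choices for $U_1$, and the class of $U_2$ modulo $U_1$ contains $\gg\lambda_2/\lambda_1$ of the $O(\lambda_2^3)$ vectors of length at most $2\lambda_2$.

    Write $q_i=\alpha_iU_1+\beta_iU_2$. The $\alpha_i,\beta_i$ are algebraic integers, since $\Lambda$ is primitive. Thus $f=F(U_1,U_2)$, where
    \[
        F(y_1,y_2)=\prod_{i=1}^j(\alpha_iy_1+\beta_iy_2)=\sum_{i=0}^jF_iy_1^{j-i}y_2^i .
    \]
    The products $U_1^{j-i}U_2^i$ are linearly independent, so the $F_i$ are rational, and hence in $\ZZ$. Moreover,
    \begin{equation}\label{eq:height}
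        H(F(U_1,U_2))\asymp\max_i|F_i|\lambda_1^{j-i}\lambda_2^i .
    \end{equation}
    This holds for all complex forms of bounded degree: it is true for linear forms because the basis is reduced, and both sides are multiplicative up to constants.

    Put $T_i=T\lambda_1^{i-j}\lambda_2^{-i}$. The $q_i$ are distinct, so $y_1^2\nmid F$, that is, $(F_{j-1},F_j)\neq(0,0)$. Hence $T_0\geq\dots\geq T_{j-1}\gg1$.

    Let $u_1,u_2$ be the coefficients of $X^2$ in $U_1,U_2$. Then $F(u_1,u_2)=1$, so the form $B=u_2y_1-u_1y_2$ is primitive. Fix one of the forms $F^*$ that occur for $\Lambda$. By Gauss's lemma and \eqref{eq:height}, every other one is
    \begin{equation}\label{eq:param}
        F=F^*+B\sum_{i=0}^{j-1}d_iy_1^{j-1-i}y_2^i,\qquad d_i\in\ZZ,\quad |d_i|\ll T_i.
    \end{equation}
    By \eqref{eq:lattices}, a dyadic range contributes
    \begin{equation}\label{eq:dyadic}
        \ll\lambda_1^4\lambda_2^2\,T_0\cdots T_{j-1}=T^j\lambda_1^{4-j(j+1)/2}\lambda_2^{2-j(j-1)/2}.
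    \end{equation}
    Both exponents are negative, and (a) follows.

    The Galois group permutes the $q_i$, so $\prod_{i<i'}\Res(q_i,q_{i'})$ is rational. Therefore $\disc f$ is a square if and only if $\Phi=\prod\disc q_i$ is. As the $q_i$ are coprime, the discriminant of quadratics is a nondegenerate quadratic form on $\Lambda$. Factor its value at $\alpha U_1+\beta U_2$ as $(\alpha\xi_1+\beta\eta_1)(\alpha\xi_2+\beta\eta_2)$, with $\xi_1\eta_2\neq\xi_2\eta_1$. Then
    \[
        \Phi=F(\xi_1,\eta_1)F(\xi_2,\eta_2).
    \]
    This is a resultant, so it is a polynomial in the $d_i$ with integer coefficients of size $T^{O(1)}$.

    Suppose that $1\notin\Lambda$. Then $B(U_1,U_2)$ has degree exactly $1$, so its discriminant as a quadratic, $B(\xi_1,\eta_1)B(\xi_2,\eta_2)$, is nonzero. Put $\iota=1$ if $\xi_1\xi_2\neq0$ and $\iota=j-1$ otherwise. Fix all the $d_i$ except $d_0,d_\iota$. By \eqref{eq:param}, the two factors of $\Phi$ are affine functions of $(d_0,d_\iota)$ with independent linear parts.

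    Choose one of the directions $(1,0),(0,1),(1,1)$ along which neither factor is constant, and cover the points $(d_0,d_\iota)$ by $O(T_0)$ lines in this direction. At most one line passes through the common zero of the factors, and it contains $O(T_0)$ points. On any other line, $\Phi=w^2$ becomes
    \[
        (2A_2z+A_1)^2-4A_2w^2=A_1^2-4A_0A_2\neq0,
    \]
    with integers $A_i$ and $z$ of size $T^{O(1)}$ and $A_2\neq0$. By the divisor bound in $\QQ(\sqrt{A_2})$, this has $O(T^\epsilon)$ solutions.

    So the square condition multiplies the bound \eqref{eq:dyadic} by $T^\epsilon/T_\iota$. For $\iota=1$ the result is $O(T^{j-1+\epsilon})$. For $\iota=j-1$ it is $O(T^{j-1+\epsilon}\lambda_2)$. In that case $\xi_1\xi_2=0$, so $\Phi\neq0$ forces $F_j\neq0$, and $\lambda_2\ll T^{1/j}\leq T^{1/3}$. Summing over the dyadic ranges proves (b).

    Finally, suppose that $1\in\Lambda$. Since $u_1,u_2$ are coprime, we may take $U_1=1$ and $U_2=X^2+bX$. Then $f=g(X^2+bX)$ with $g=F(1,X)$, and $\Phi=(-4)^jg(-b^2/4)$. By \eqref{eq:height} and $F_j=1$, there are $O(T^{j-1}(1+|b|)^{-j(j-1)/2})$ choices for $F_1,\ldots,F_{j-1}$. As $F_0$ varies, $\Phi$ takes distinct values in an interval of length $O(T)$, and such an interval contains $O(T^{1/2})$ squares. This proves (c).
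\end{proof}

\begin{proposition}\label{prop:main}
    Let $n\geq6$. The number of $f=ef_1$, with $e\in\mathcal E$ and $f_1$ symmetric of degree $2m$, such that $H(f)\leq L$ and $\disc f=\square\neq0$, is
    \[
        2^nc_nL^{m-\frac12}\big(1+O(L^{-\delta})\big)
    \]
    for some $\delta>0$. If $n$ is even, all but $O(L^{m-1/2-\delta})$ of them have $G_f=D_m$.
\end{proposition}

\begin{proof}
    We have $H(f_1)\ll L/H(e)$ and $\disc f=\Res(e,f_1)^2\disc f_1$. By Lemma~\ref{lem:sym}, type II contributes $O(L^{m-2/3+\epsilon})$. In type I a pair $(e,b)$ contributes
    \begin{equation}\label{eq:tail}
        \ll L^{m-1/2}H(e)^{-5/2}(1+|b|)^{-3}.
    \end{equation}
    Let $R\geq2$. At a cost of $O(L^{m-1/2}/R)$ we may assume that $H(e),|b|\leq R$.

    For fixed $(e,b)$ the polynomials $e\cdot g(X^2+bX)$, with $g$ monic of degree $m$, form an affine space of dimension $m$. Distinct pairs give distinct spaces, and the discriminant vanishes identically on none of them. So overlaps and inseparable polynomials contribute $O(R^{O(1)}L^{m-1})$.

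    Fix $(e,b)$ and write $g=X^m+g_0$. Then
    \[
        (-4)^mg(-b^2/4)=b^{2m}+\kappa\lambda(g_0),
    \]
    where $\kappa=4^m\gamma_b^2$ and $\lambda$ is a primitive integral linear form with coefficients of size $R^{O(1)}$. The region $H(f)\leq L$ in the space of $g_0$ lies between two dilates $(L\pm R^{O(1)})\Omega_{e,b}$. The body $\Omega_{e,b}$ is convex, centrally symmetric, and of diameter $O(1)$ by \eqref{eq:height}. Let $\rho$ be the density of the image under $\lambda$ of Lebesgue measure on $\Omega_{e,b}$. It is even and bounded, and it is nonincreasing on $[0,\infty)$ by Brunn's theorem.

    Make $\lambda$ a coordinate by a unimodular substitution with entries of size $R^{O(1)}$. Counting lattice points in convex slices, we see that $L\Omega_{e,b}$ contains
    \[
        L^{m-1}\rho(z/L)+O(R^{O(1)}L^{m-2})
    \]
    integer points with $\lambda=z$, for each $z\in\ZZ$. We sum this over $z=(w^2-b^{2m})/\kappa$, where $0<w\ll R^{O(1)}L^{1/2}$. Here $w$ runs over the multiples of $2^m$ if $b$ is even and over the odd numbers if $b$ is odd. In both cases this is a progression with difference $\sqrt\kappa$. By the monotonicity of $\rho$, the sum is
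    \[
        L^{m-1/2}\int_0^\infty\rho(u^2)\,du+O(R^{O(1)}L^{m-1}).
    \]
    Replacing $L$ by $L\pm R^{O(1)}$ does not affect this estimate, and
    \[
        \int_0^\infty\rho(u^2)\,du=\frac14\int_{\Omega_{e,b}}\frac{dg_0}{|\lambda(g_0)|^{1/2}}=\frac{\gamma_b}{4}\int_{\Omega_{e,b}}\frac{dg_0}{|g_0(-b^2/4)|^{1/2}}.
    \]
    Letting $L\to\infty$ and comparing with \eqref{eq:tail} shows that \eqref{eq:cn} converges, with tail $O(1/R)$. The formula follows on taking $R$ to be a small power of $L$.

    Now let $n$ be even. For fixed $b$, the map $f\mapsto4^mf(\frac{X-b}{2})$ is injective and preserves the Galois group. It sends our polynomials into the family
    \[
        X^{2m}+B_{m-1}X^{2m-2}+\dots+B_1X^2+(-1)^mB_0^2,
    \]
    with integers $B_i$ such that $B_0^2,|B_1|,\ldots,|B_{m-1}|\ll R^{O(1)}L$. The generic group of this family is $D_m$ \cite[Proposition 3.1]{BBM}. By Hilbert's irreducibility theorem there are $O(R^{O(1)}L^{m-3/4}\log L)$ exceptions, which suffices.
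\end{proof}

\section{Upper Bounds}\label{sec:upper}

\subsection{Results from the literature}
Varieties are over $\CC$ unless stated otherwise. We use the following five results.

\begin{enumerate}
    \item[(R1)] \cite[Proposition 3.6]{BP} Let $Y$ be a geometrically irreducible affine variety and $\pi\colon Y\to\Aff^s$ a finite morphism, both over $\QQ$. Let $1\leq\nu<\dim Y$. Suppose that $\nu$ integral linear forms in the coordinates of $\pi$ define a dominant map $Y\to\Aff^\nu$ whose geometric generic fiber is irreducible and of general type. Then, outside a proper closed subset, there are $O(L^\nu)$ points $y\in Y(\QQ)$ with $\pi(y)\in\ZZ^s\cap[-L,L]^s$.
    \item[(R2)] \cite{BDPP} If a $\QQ$-divisor on a smooth projective variety is not pseudoeffective, then it has negative degree on the members of a covering family of irreducible curves. A pseudoeffective divisor has nonnegative degree on every irreducible curve through a very general point.
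    \item[(R3)] \cite{JLR} Let $M$ be a nef divisor on a smooth projective variety of dimension $r$ with canonical divisor $K$, and let $C$ be an irreducible curve with $K\cdot C<0$. Through every point of $C$ there is a rational curve of $M$-degree at most $(r+1)\frac{M\cdot C}{-K\cdot C}$.
    \item[(R4)] \cite{BeP}, \cite[Theorem 3.4]{CP} Let $Z\to Z'$ be a surjective morphism of smooth projective varieties with connected general fiber $F$. Let $M$ be a base point free divisor on $Z$, and let $t\geq0$ be rational. If $K_F+tM|_F$ is big, then $K_{Z/Z'}+tM$ is pseudoeffective.
    \item[(R5)] (Castelnuovo's bound \cite[Chapter 3]{Harris}.) An integral nondegenerate curve of degree $d$ in $\PP^\ell$, $\ell\geq2$, has arithmetic genus at most $\sum_{i\geq1}\max\{0,d-1-i(\ell-1)\}$.
\end{enumerate}

\subsection{Auxiliary results on Fujita invariants}
Let $Y$ be an irreducible affine variety of dimension $r\geq1$ with a finite morphism $\pi\colon Y\to\Aff^s$. A \emph{model} of $Y$ is a smooth projective variety birational to $Y$ on which $\pi$ extends to a morphism to $\PP^s$. On a model, $K$ denotes the canonical divisor, $M$ the pullback of the hyperplane at infinity, and $D$ the support of $M$. The divisor $M$ is big and base point free, and the complement of $D$ maps properly onto $Y$. Fix a model $\widetilde Y$ on which $D$ has simple normal crossings, and put
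\[
    a(Y)=\inf\{t\geq0: K+D+tM\text{ is pseudoeffective}\}.
\]
The next lemma is the argument with auxiliary variables from \cite{BP}, stated in terms of $a(Y)$.

\begin{lemma}\label{lem:count}
    Suppose that $Y$ and $\pi$ are defined over $\QQ$, and let $\epsilon>0$. Outside a proper closed subset, there are $O(L^{a(Y)+\epsilon})$ points $y\in Y(\QQ)$ with $\pi(y)\in\ZZ^s\cap[-L,L]^s$.
\end{lemma}

\begin{proof}
    Let $t>a(Y)$ be rational. Then $K+D+tM$ is big, so for some $q\geq1$ there is a nonzero $q$-canonical form $\omega$ with poles bounded by $q(D+tM)$. Let $h\geq d\geq2$ be integers and put $t'=t+(h+1)/d$. Consider $Y'=Y\times\Aff^h$ with the finite morphism $(\pi,u_1^d,\ldots,u_h^d)$. Take a model of $Y'$ that dominates $\widetilde Y\times(\PP^1)^h$, with divisors $K'$ and $M'$.

    Let $\omega'=\omega\otimes(du_1\wedge\dots\wedge du_h)^{\otimes q}$. This form is regular away from $M'$. Consider a prime divisor of multiplicity $\mu\geq1$ in $M'$. Along it the pullback of $M$ has multiplicity at most $\mu$, and each $u_i$ has a pole of order at most $\lfloor\mu/d\rfloor$. Logarithmic forms pull back to logarithmic forms, so the pole of $\omega'$ has order at most
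    \[
        q\big(1+t\mu+h\lfloor\mu/d\rfloor\big)\leq qt'\mu.
    \]
    (For $\mu<d$ use $h\geq d$.) Hence $K'+\nu M'$ is big for every $\nu>t'$.

    Choose $h$ so that there is an integer $\nu$ with $t'<\nu\leq t'+1/d$ and $\nu<r+h$. By Bertini's theorem and adjunction, the section of the model by $\nu$ general hyperplanes is smooth, irreducible and of general type. So (R1) applies to $Y'$ with general integral linear forms. It gives $O(L^\nu)$ points outside a proper closed set $E'$.

    The $y$ with $\{y\}\times\Aff^h\subset E'$ form a proper closed subset of $Y$. Over any other $y$, the set $E'$ lies in a hypersurface of bounded degree. For large $L$ there are then $\gg L^{h/d}$ vectors $u\in\ZZ^h$ with $|u_i|\leq L^{1/d}$ and $(y,u)\notin E'$. Thus the number of such $y$ is $\ll L^{\nu-h/d}\leq L^{t+2/d}$. Take $t$ close to $a(Y)$ and $d$ large.
\end{proof}

For $y\in Y$, let $\mathcal C_y(Y)$ be the cone of those $v\in\CC^s$ for which the map $t\mapsto\pi(y)+tv$ lifts to a morphism $\Aff^1\to Y$ sending $0$ to $y$. Since $\pi$ is finite, the lifts have bounded degree, so these cones form a constructible family. We write $\ell(Y)$ for the dimension of $\mathcal C_y(Y)$ at a general point.

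\begin{lemma}\label{lem:bend}
    We have $2a(Y)\leq r+\ell(Y)$.
\end{lemma}

\begin{proof}
    Put $\ell=\ell(Y)$. We first show that, on any model,
    \begin{equation}\label{eq:weak}
        K+\tfrac12(r+\ell+3)M\quad\text{is pseudoeffective.}
    \end{equation}

    If $\ell=0$, then even $K+\frac12(r+1)M$ is pseudoeffective. Otherwise (R2) and (R3) give a rational curve of $M$-degree less than $2$ through a general point $y$. It is not contracted by the map to $\PP^s$, so its degree is $1$. Then it is a lift of a line, and $\mathcal C_y(Y)\neq\{0\}$, a contradiction.

    If $\ell>0$, take $\ell+1$ general hyperplane sections of the model and blow up their intersection. We get a smooth variety $Z$ with a morphism to $\PP^\ell$, and $K_{Z/\PP^\ell}$ pushes forward to $K+(\ell+1)M$. If $\ell=r$, then $K_{Z/\PP^\ell}$ is effective and \eqref{eq:weak} follows. If $\ell<r$, a general fiber $F$ is a model of a general linear section $Y_1$ of codimension $\ell$. A general subspace of codimension $\ell$ meets a cone of dimension $\ell$ only at the origin, so $\ell(Y_1)=0$. By the previous paragraph, $K_F+tM|_F$ is big for $t>\frac12(r-\ell+1)$. Now (R4) gives \eqref{eq:weak}.

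    We remove the constant in \eqref{eq:weak} by passing to the powers $Y^N\to\Aff^{sN}$. The cones multiply, so $\ell(Y^N)=N\ell$. Suppose that the lemma is false. By (R2) there is a covering family of curves $C$ on $\widetilde Y$ with
    \[
        -(K+D)\cdot C=\alpha\,M\cdot C,\qquad \alpha>\tfrac12(r+\ell).
    \]
    On $\widetilde Y^N$, the fractional ideal generated by $1$ and all the coordinates is locally generated by monomials in the boundary components. So we obtain a model $Z_N$ of $Y^N$ by repeatedly blowing up boundary strata. Denote its divisors by $K_N,D_N,M_N$ and its projections to $\widetilde Y$ by $p_i$. Such blow-ups preserve the log canonical class, so
    \[
        K_N+D_N=\sum_ip_i^*(K+D).
    \]

    Let $(y_1,\ldots,y_N)$ be very general, and let $C_i$ be the normalization of a member of the family through $y_i$. Choose an affine linear function $z_i$ of the coordinates that vanishes at $y_i$ and has polar divisor $M|_{C_i}$ on $C_i$. Form the fiber product of the maps $z_i\colon C_i\to\PP^1$, and let $C'$ be the normalization of a component through $(y_1,\ldots,y_N)$. On $C'$ each $p_i^*M$ is the pullback of $\infty\in\PP^1$. The same is then true of $M_N$, the common polar divisor of all the coordinates. Hence
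    \[
        K_N\cdot C'\leq(K_N+D_N)\cdot C'=-N\alpha\,M_N\cdot C'.
    \]
    By (R2) and \eqref{eq:weak} for $Y^N$, we get $2N\alpha\leq Nr+N\ell+3$. This fails for large $N$.
\end{proof}

For $G\leq A_n$ let $V_G=\Aff^n/G$, where the coordinates $\alpha_1,\ldots,\alpha_n$ are the roots. Let $\pi\colon V_G\to\Aff^n$ send a point to the coefficients of $\prod(X-\alpha_i)$. A point of $V_{D_m}$ also determines a factorization of this polynomial into $m$ monic quadratics. Part (a) below is the logarithmic version of a bound in \cite{BP}.

\begin{lemma}\label{lem:form}
    Let $Y\subset V_G$ be an irreducible closed subvariety of dimension $r\geq1$ on which the discriminant does not vanish identically.
    \begin{enumerate}
        \item[(a)] We have $a(Y)\leq n-r+1$.
        \item[(b)] If $n=6$, $G=D_3$, and the three quadratics are linearly independent at some point of $Y$, then $a(Y)\leq2$.
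    \end{enumerate}
\end{lemma}

\begin{proof}
    Let $W\subset\Aff^n$ be a component of the preimage of $Y$. Let $\omega$ be a $G$-invariant polynomial $r$-form that is nonzero on $W$. It descends to a rational top form on $\widetilde Y$. Let $F$ be a prime divisor on the normalization of $\widetilde Y$ in $\CC(W)$, lying over a prime divisor $B$ with ramification index $\varepsilon$. Then
    \[
        1+\ord_F\omega=\varepsilon(1+\ord_B\omega).
    \]
    If $B\not\subset D$, the roots are regular along $F$, so $\ord_B\omega\geq0$. Thus $a(Y)\leq t$ will follow if $1+\ord_F\omega\geq-t\mu$ whenever $B\subset D$, where $\mu=\ord_FM$. By Gauss's lemma, $\mu$ is the sum of the pole orders of the roots along $F$. We also use that $1+\ord_F(dz_1\wedge\dots\wedge dz_r)\geq\sum\ord_Fz_i$.

    (a) The invariant vector fields $\sum_i\prod_{i'\neq i}(b-\alpha_{i'})\,\partial/\partial\alpha_i$, $b\in\CC$, span the tangent space wherever the $\alpha_i$ are distinct. Choose $n-r$ of them that span a complement to the tangent space of $W$ at a general point. Let $\omega$ be the contraction of $d\alpha_1\wedge\dots\wedge d\alpha_n$ with these fields. It is invariant because $G\leq A_n$. In each term of $\omega$, each of the $n-r$ fields contributes a pole of order at most $\mu$, and the differentials together contribute at most $\mu+1$. So we may take $t=n-r+1$.

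    (b) Write the quadratics as $X^2+s_iX+p_i$. At a general point of $W$ the three points $(s_i,p_i)$ are not collinear. The affine group of the plane is transitive on such triples, so its vector fields span the tangent space of $(\Aff^2)^3$ there. Contract the invariant form $\bigwedge_i(ds_i\wedge dp_i)$ with $6-r$ suitable fields of this kind to obtain $\omega$. Let $\mu_i=\max\{0,-\ord_Fs_i,-\ord_Fp_i\}$, so that $\sum\mu_i=\mu$. For each of the coordinates $s_i,p_i$, a term of $\omega$ contains either its differential or an affine linear function of $(s_i,p_i)$. Hence $1+\ord_F\omega\geq-2\sum\mu_i$, and we may take $t=2$.
\end{proof}

We collect these lemmas in the form in which they are applied. Let $S$ be a set of rational points of $V_G$ lying over separable integer polynomials. An \emph{$S$-variety} is an irreducible closed subvariety $Y\subset V_G$ of positive dimension in which $S\cap Y$ is dense. Such a variety is defined over $\QQ$.

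\begin{proposition}\label{prop:count}
    If $t\geq0$ and $a(Y)\leq t$ for every $S$-variety $Y$, then $O(L^{t+\epsilon})$ points of $S$ lie over polynomials of height at most $L$. If $\dim\mathcal C_y(V_G)\leq\ell$ for all $y\in S$, then every $S$-variety satisfies
    \begin{equation}\label{eq:two}
        2a(Y)\leq\dim Y+\ell,\qquad 3a(Y)\leq n+1+\ell.
    \end{equation}
\end{proposition}

\begin{proof}
    The components of the closure of $S$ are points or $S$-varieties. Apply Lemma~\ref{lem:count} to the latter. The points of $S$ in the exceptional subsets have a closure of smaller dimension, so the first claim follows by induction. For the second, $\ell(Y)\leq\ell$ because $S\cap Y$ is dense in $Y$. Now apply Lemma~\ref{lem:bend}, and add to it Lemma~\ref{lem:form}(a).
\end{proof}

\subsection{Lines with square discriminant}
An \emph{involution} is an element of order $2$ in $\mathrm{PGL}_2(\CC)$. The pairs that it exchanges are fibers of a rational function of degree $2$. Hence the corresponding monic quadratics lie in a two-dimensional space, and any two of the pairs determine the involution. For a separable polynomial $P$, let $j(P)$ be the largest number of pairs of its roots exchanged by one involution.

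For $P$ monic and separable, let $\mathcal Q(P)$ be the cone of those $Q\in\CC[X]$ with $\deg Q<\deg P$ for which $\disc(P+tQ)$ is a square in $\CC[t]$. The square root of the discriminant is a regular function on $V_G$, so $\mathcal C_y(V_G)\subset\mathcal Q(P)$ whenever $y$ lies over $P$. If $Q\in\mathcal Q(P)$ and $P_0=\gcd(P,Q)$, then $Q/P_0\in\mathcal Q(P/P_0)$. If $P_0=1$, the monodromy group of $Q/P$ consists of even permutations.

\begin{lemma}\label{lem:inv}
    Suppose that an involution $\sigma$ exchanges all $2j$ roots of $P$ in pairs. The set of $Q\in\mathcal Q(P)$ for which $Q/P$ is $\sigma$-invariant has dimension at most $j-1$.
\end{lemma}

\begin{proof}
    Let $\psi$ be the quotient map of $\sigma$, with branch points $z_1,z_2$. The invariant functions $Q/P$ with $\deg Q<2j$ are the $g\circ\psi$, where $g$ vanishes at $\psi(\infty)$ and has at most simple poles at the $j$ images of the roots, and no other poles. They form a space of dimension $j$. For general $g$, the fiber of $g$ through $z_1$ is a general divisor of degree $j$ containing $z_1$. So it is reduced and avoids $z_2$. The local monodromy of $g\circ\psi$ over $g(z_1)$ is then a transposition, and $Q\notin\mathcal Q(P)$.
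\end{proof}

\begin{lemma}\label{lem:lines}
    If $P$ is monic and separable of degree $n$, then
    \[
        \dim\mathcal Q(P)\leq\max\{\lceil n/3\rceil,\ j(P)-1\}.
    \]
\end{lemma}

\begin{proof}
    Let $\mathcal Q$ be a component of $\mathcal Q(P)$ of dimension $\ell>\lceil n/3\rceil$. We must show that $\ell\leq j(P)-1$. The greatest common divisor of $P$ and a general $Q\in\mathcal Q$ does not depend on $Q$. Dividing by it increases neither $n$ nor $j(P)$, so we may assume that it is $1$.

    Let $Q\in\mathcal Q$ be general. The function $\phi=Q/P$ has degree $n$ and simple poles. For $v\in\CC$, let $R_v$ be the part of its ramification divisor lying over $v$. The monodromy is even, so each $\deg R_v$ is even. Also $\sum_v\deg R_v=2n-2$.

    Near $Q$ the critical points and critical values vary holomorphically, with constant multiplicities and coincidences. Let $U$ be a tangent vector to $\mathcal Q$ at $Q$, and let $\dot v$ be the derivative of a critical value $v$ in the direction $U$. At a point where $\phi-v$ vanishes to order $\varepsilon$, its derivative $U/P-\dot v$ vanishes to order at least $\varepsilon-1$. So $U/P$ is constant on the scheme $R_v$.

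    The function $1$ and the functions $U/P$ define a nondegenerate morphism $\Psi\colon\PP^1\to\PP^\ell$. Since $\mathcal Q$ is a cone, $\phi$ is among these functions. Hence $\Psi^*\mathcal O(1)$ has degree $n$, and $\Psi$ maps the nonempty schemes $R_v$ to distinct reduced points.

    Suppose that $\Psi$ is birational onto its image. The local ring of the image at $\Psi(R_v)$ maps to the constants in $\mathcal O_{R_v}$, whereas its normalization maps onto $\mathcal O_{R_v}$. So this point contributes at least $\deg R_v-1\geq\frac12\deg R_v$ to the arithmetic genus, which is therefore at least $n-1$. But $\ell-1>\frac13(n-1)$, so by (R5) the genus is less than $\frac23(n-1)+\frac13(n-1)$. This is a contradiction.

    The image of $\Psi$ has degree at least $\ell>n/3$, so $\Psi$ has degree exactly $2$ onto it. Thus $\phi$ is invariant under an involution, which exchanges the $n\geq2\ell\geq4$ simple poles in pairs. There are only finitely many such involutions, so the same one serves all $Q\in\mathcal Q$. Lemma~\ref{lem:inv} gives $\ell\leq n/2-1=j(P)-1$.
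\end{proof}

\begin{lemma}\label{lem:linesD}
    Let $y\in V_{D_m}$ lie over a separable polynomial $P$, and suppose that any three of its $m$ quadratics are linearly independent. Then $\dim\mathcal C_y(V_{D_m})\leq1$.
\end{lemma}

\begin{proof}
    It suffices to bound the dimension of the set of $Q\in\mathcal C_y(V_{D_m})$ with a given $P_0=\gcd(P,Q)$. Put $n_1=\deg(P/P_0)$. The claim is clear if $n_1\leq1$, so let $n_1\geq2$.

    The monodromy group of $P+tQ$ is even and preserves the pairing of the roots. It fixes the roots of $P_0$ and is transitive on the other $n_1$ roots, so the latter are paired among themselves. These blocks correspond to a subfield of index $2$ in $\CC(X)$ that contains $Q/P$. Hence $Q/P$ is invariant under an involution that exchanges $n_1/2$ of the pairs of $y$. By hypothesis, $n_1\leq4$. If $n_1=2$, the monodromy contains a transposition, which is impossible. If $n_1=4$, the involution is determined by $y$ and $P_0$, and Lemma~\ref{lem:inv} applies to $P/P_0$.
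\end{proof}

\subsection{Proof of the theorems}
A separable monic $f\in\ZZ[X]$ with $G_f\leq G$ lifts to a rational point of $V_G$. Below we count polynomials of height at most $L$; the probabilities are obtained on dividing by $(2L+1)^n$.

\subsubsection{Proof of Theorem~\ref{thm:D}}
Let $G_f=D_m$. The group permutes the $m$ quadratic factors as the full symmetric group. If three of them are linearly dependent, then so are any three. In that case they span a two-dimensional Galois stable space, and $f$ is symmetric. These $f$ are counted by Proposition~\ref{prop:main}.

Let $S\subset V_{D_m}(\QQ)$ consist of lifts of the remaining $f$. If $m\geq4$, Lemma~\ref{lem:linesD} and \eqref{eq:two} give $a(Y)\leq\frac13(2m+2)\leq m-\frac23$ for every $S$-variety. If $m=3$, Lemma~\ref{lem:form}(b) gives $a(Y)\leq2$. By Proposition~\ref{prop:count}, these $f$ number $O(L^{m-2/3+\epsilon})$. \qed

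\subsubsection{Proof of Theorem~\ref{thm:square}}
We take $G=A_n$ and divide the $f$ with $\disc f=\square\neq0$ into three classes.

First, suppose that $j(f)\leq\lceil n/3\rceil+1$. By Lemma~\ref{lem:lines} and Proposition~\ref{prop:count}, in any degree $n$ the number of such $f$ is
\begin{equation}\label{eq:theta}
    O(L^{\theta+\epsilon}),\qquad\theta=\frac{n+1+\lceil n/3\rceil}{3}\leq\frac{4n+5}{9}.
\end{equation}
We have $\theta<m-\frac12$ for even $n\geq20$ and for odd $n\geq29$. For $n=27$ we have $\theta=\frac{37}{3}<\frac{25}{2}$.

Next, fix $j\geq\lceil n/3\rceil+2$ and suppose that $j(f)=j$ is attained by two distinct involutions $\sigma,\sigma'$. Their pairs form a multigraph on the $n$ roots with $2j$ edges. Its components are $n-2j$ paths, possibly of length $0$, and some cycles of even length. A cycle of length $2$ consists of the two fixed points of $\sigma\sigma'$, and there are at most $j/2$ longer cycles. Given the shape of the graph, $f$ is determined by $\sigma$, $\sigma'$, and one root in each path and in each longer cycle. Involutions depend on two parameters, so these $f$ lie in a closed set of dimension at most $n+4-\frac32j$. By Lemma~\ref{lem:lines} we may use \eqref{eq:two} with $\ell=j-1$, and we get
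\[
    4a(Y)\leq2n+6-j,\qquad 3a(Y)\leq n+j.
\]
Adding these gives $a(Y)\leq\frac17(3n+6)$. This is less than $m-\frac12$ in the range of the theorem, so this class also falls into the error term.

Finally, suppose that $j=j(f)\geq\lceil n/3\rceil+2$ is attained by a unique involution. Then the Galois group permutes its $j$ pairs. Hence $f=f_0f_1$ in $\ZZ[X]$, where $f_1$ is symmetric of degree $2j$ and $f_0$ is monic of degree $n-2j<j$. For $j\leq m-1$, Lemma~\ref{lem:sym}(a) bounds the number of such $f$ by
\[
    \ll\sum_{f_0}\Big(\frac{L}{H(f_0)}\Big)^j\ll L^{m-1}.
\]
For $j=m$ we have $f_0\in\mathcal E$. So all but $O(L^{m-1/2-\delta})$ of the polynomials with nonzero square discriminant are among those counted in Proposition~\ref{prop:main}, and the theorem follows. \qed

\subsubsection{Proof of the upper bound in Theorem~\ref{thm:A}}
Let $G_f=A_n$. By \eqref{eq:theta} it suffices to show that $j(f)\leq3$, which is clear for $n\leq7$. Let $n\geq8$, and suppose that an involution exchanges the pairs $\{\alpha_1,\alpha_2\}$, $\{\alpha_3,\alpha_4\}$, $\{\alpha_5,\alpha_6\}$. It is determined by the first two pairs, so it is fixed by the $3$-cycle $(\alpha_5\,\alpha_6\,\alpha_7)\in G_f$. It then also exchanges $\alpha_6$ and $\alpha_7$, which is absurd. \qed

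\begin{thebibliography}{99}

\bibitem{BBM}
L.~Bary-Soroker, O.~Ben-Porath, and V.~Matei.
\newblock Probabilistic Galois theory -- the square discriminant case.
\newblock {\em arXiv:2207.12493}, 2022.

\bibitem{BP}
O.~Ben-Porath.
\newblock Enumerative Galois theory via uniform Bombieri--Lang.
\newblock {\em arXiv:2612.46628}, 2026.

\bibitem{BeP}
B.~Berndtsson and M.~P\u{a}un.
\newblock Bergman kernels and the pseudoeffectivity of relative canonical bundles.
\newblock {\em Duke Mathematical Journal}, 145:341--378, 2008.

\bibitem{Bh}
M.~Bhargava.
\newblock Galois groups of random integer polynomials and van der Waerden's Conjecture.
\newblock {\em Annals of Mathematics}, 201:339--377, 2025.

\bibitem{BDPP}
S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, and T.~Peternell.
\newblock The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension.
\newblock {\em Journal of Algebraic Geometry}, 22:201--248, 2013.

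\bibitem{CP}
F.~Campana and M.~P\u{a}un.
\newblock Foliations with positive slopes and birational stability of orbifold cotangent bundles.
\newblock {\em Publications math\'ematiques de l'IH\'ES}, 129:1--49, 2019.

\bibitem{Cohen}
S.~D.~Cohen.
\newblock The distribution of Galois groups and Hilbert's irreducibility theorem.
\newblock {\em Proceedings of the London Mathematical Society}, 43:227--250, 1981.

\bibitem{Harris}
J.~Harris, with the collaboration of D.~Eisenbud.
\newblock {\em Curves in projective space}.
\newblock Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem{Hilbert}
D.~Hilbert.
\newblock Ueber die Irreducibilit\"at ganzer rationaler Functionen mit ganzzahligen Coefficienten.
\newblock {\em Journal f\"ur die reine und angewandte Mathematik}, 110:104--129, 1892.

\bibitem{JLR}
E.~Jovinelly, B.~Lehmann, and E.~Riedl.
\newblock Optimal bounds in bend-and-break.
\newblock arXiv preprint, 2025.

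\bibitem{LLT}
A.~Landesman, R.~J.~Lemke Oliver, and F.~Thorne.
\newblock Improved lower bounds for the number of fields with alternating Galois group.
\newblock {\em Bulletin of the London Mathematical Society}, 53:1159--1173, 2021.

\bibitem{Mestre}
J.-F.~Mestre.
\newblock Extensions r\'eguli\`eres de $\QQ(T)$ de groupe de Galois $\widetilde A_n$.
\newblock {\em Journal of Algebra}, 131:483--495, 1990.

\end{thebibliography}

\end{document}
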